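\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Diffusive Equations with Free Boundaries in Time Almost Periodic Environments: Spreading Speeds and Semi-Wave Solutions for Arbitrary Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We study $u_t=u_{xx}+f(t,u)$ with a Stefan free boundary, where $f$ is almost periodic in $t$. Li, Liang and Shen obtained a semi-wave and a spreading speed under the KPP condition. We remove this condition and impose no other assumption on the shape of $f$, apart from $f(t,0)=0$ and negativity for large $u$. We show that the semi-waves form an ordered sequence and that, for almost every element of the hull of $f$, every solution has an asymptotic speed. This speed is zero or the speed of a semi-wave, and we give a necessary and sufficient condition for exponential convergence to that semi-wave. There are no exceptional elements when $f$ is periodic, or almost periodic of monostable, bistable or multistable type, and no nondegeneracy is required. In general the exceptional set cannot be removed: we construct a smooth almost periodic $f$ with a spreading solution that has no speed.

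\section{Introduction}

This paper is concerned with the long time behavior of the free boundary problem
\begin{equation}\label{main}
\begin{cases}
u_t=u_{xx}+f(t,u), & t>0,\ 0<x<h(t),\\
h'(t)=-\mu u_x(t,h(t)), & t>0,\\
u_x(t,0)=u(t,h(t))=0, & t>0,\\
h(0)=h_0,\quad u(0,x)=u_0(x), & 0\le x\le h_0,
\end{cases}
\end{equation}
where $\mu>0$ and $f$ is almost periodic in $t$. Initial data always satisfy
\[
u_0\in C^2([0,h_0]),\qquad u_0'(0)=u_0(h_0)=0,\qquad u_0>0\ \text{ in }[0,h_0).
\]
Du and Lin \cite{DuLi} proposed \eqref{main}, with a logistic reaction, as a model for an invading species with density $u$ and range $[0,h(t)]$. Two basic questions are whether $h(t)/t$ has a limit, and whether $u$ approaches a semi-wave near $x=h(t)$.

For $f=f(u)$ of monostable, bistable or combustion type, Du and Lou \cite{DuLou} found the speed $c$, and Du, Matsuzawa and Zhou \cite{DMZ} proved that $h(t)-ct$ and the profile converge. With two positive stable zeros, the semi-wave may be followed by a second front; see Kaneko, Matsuzawa and Yamada \cite{KMY}. For such terraces in the time periodic Cauchy problem, see \cite{DiMa}.

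In heterogeneous environments most results require the KPP condition that $f/u$ be decreasing in $u$; see \cite{DGP} for time periodic, \cite{DDL} for space-time periodic, and \cite{Liang} for spatially almost periodic media. Our starting point is the work of Li, Liang and Shen \cite{LLS}. They assume that $f$ is almost periodic in $t$, that $\partial_u(f/u)$ has a negative upper bound, and that $f_u(t,0)$ has positive mean. They prove that there is a unique almost periodic semi-wave, that it is stable, and that its mean speed is the limit of $h(t)/t$ for every spreading solution. Liang and Zhou \cite{LiZh} extended the uniqueness to transition semi-waves. Recently Du and Ma \cite{DuMa}, building on \cite{DMW}, removed the KPP condition for time periodic $f$ that are positive on $(0,1)$ and negative on $(1,\infty)$, with $0$ linearly unstable and $1$ linearly stable. They also proved convergence to a translate of the semi-wave.

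We ask what remains true when nothing is assumed about the shape of $f$. The equation $w'=f(t,w)$ may then have infinitely many invariant states, which may be degenerate and need not be almost periodic. We prove the following.

\medskip
\noindent$\bullet$ {\it The semi-waves, regarded as measurable functions on the hull of $f$, form an at most countable sequence. A semi-wave is determined by its limit at infinity, and a higher limit gives a larger speed} (see Theorem \ref{thm1}).

\medskip
\noindent$\bullet$ {\it For almost every element of the hull, $h(t)/t$ converges for all initial data. A positive limit is the speed of a semi-wave, and the solution converges to that semi-wave in time average. The convergence is exponential, with an asymptotic phase, exactly when the part of the solution above the semi-wave's limit falls behind at a linear rate} (see Theorem \ref{thm2}).

\medskip
\noindent$\bullet$ {\it ``Almost every'' becomes ``every'', and the semi-waves are almost periodic, for all periodic $f$ and for almost periodic monostable, bistable and multistable $f$} (see Theorem \ref{thm1}(3) and Corollary \ref{cor}).

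\medskip
\noindent$\bullet$ {\it In general ``almost every'' cannot be replaced by ``every'', even if $f$ satisfies all hypotheses of \cite{LLS} except the KPP condition} (see Theorem \ref{thm3}).

\medskip
In particular, the estimate $h(t)=ct+o(t)$ of \cite{LLS} is sharpened to an expansion with exponentially small error. The convergence theorem of \cite{DuMa} is extended to almost periodic media and degenerate limit states, with a rate.

The part metric used in \cite{LLS} depends on the KPP condition, so we argue differently. The state left behind by a semi-wave has a nonpositive Lyapunov exponent. Since the front moves away at positive speed, this suffices for stability in an exponentially weighted norm. Spatial monotonicity lets us use that stability without controlling the solution far behind the front. We then classify the invariant measures of the equation in the moving frame.

Several ingredients are adapted from earlier work. The barriers go back to Fife and McLeod \cite{FM}, and to \cite{DMZ} for free boundaries. Exponential weights are due to Sattinger \cite{Sat}, the squeezing iteration to Chen \cite{Chen}, and measurable families of waves to Shen \cite{Shen}. The proof of Theorem \ref{thm1}(2) uses the idea behind semi-uniform ergodic theorems \cite{SS}. The counterexample is in the spirit of Millionshchikov's construction \cite{Mil} of irregular almost periodic linear systems.

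Section 2 states the results and Section 3 collects preliminary facts. Section 4 contains the stability estimates. The three theorems are proved in Sections 5, 6 and 7, and Section 8 gives some remarks.

\section{Definitions, Assumptions, and Main Results}

\subsection{Definitions and assumptions}

Our standing assumptions are the following. Our $f$ is the whole reaction term, which is written $uf(t,u)$ in \cite{LLS}.

\medskip
\noindent{\bf (H1)} {\it $f(t,0)=0$. The functions $f$ and $f_u$ are continuous on $\R^2$ and almost periodic in $t$, and $f$ is uniformly H\"older continuous in $t$, in each case uniformly for $u$ in bounded sets.}

\medskip
\noindent{\bf (H2)} {\it There is $M>0$ such that $\sup_t f(t,u)<0$ for each $u\ge M$.}

\medskip
Let $\Omega$ be the hull of $f$, that is, the closure of the translates $f\cdot s=f(\cdot+s,\cdot)$ under uniform convergence for $t\in\R$ and bounded $u$. It is a compact abelian group. The translation flow is minimal, and Haar measure $\PP$ is its only invariant probability measure. We write $\EE$ for expectation.

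For $g\in\Omega$, let $(P_g)$ denote \eqref{main} with $g$ in place of $f$. We also consider
\begin{equation}\label{ode}
w'=g(t,w)
\end{equation}
and
\begin{equation}\label{profile}
\begin{cases}
U_t=U_{yy}-\mu U_y(t,0)U_y+g(t,U), & t\in\R,\ y>0,\\
U(t,0)=0,\qquad U_y\ge0 .
\end{cases}
\end{equation}
For a bounded solution of \eqref{profile}, put
\[
k(t)=\mu U_y(t,0),\qquad H(t)=\int_0^tk(s)\,ds,\qquad W(t)=U(t,\infty).
\]
Then $U^a(t,x):=U(t,H(t)+a-x)$ solves the equation on $x<H(t)+a$ and satisfies the Stefan condition, for every $a\in\R$. We call $W$ the \emph{level} of $U$.

\begin{definition}[Semi-waves]
A \emph{stationary semi-wave} is a measurable family $U(\cdot,\cdot;g)$ of bounded nonzero solutions of \eqref{profile}, defined for $g$ in an invariant set of full measure, such that
\[
U(t+s,y;g)=U(t,y;g\cdot s).
\]
Families that agree almost everywhere are identified. The \emph{speed} is $c=\EE\,k(0;g)$. The semi-wave is \emph{almost periodic} if it has a version that is defined and continuous on all of $\Omega$ and satisfies $U(0,y;g)\to W(0;g)$ uniformly in $g$ as $y\to\infty$.
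\end{definition}

In the last case we always use that version. Then $U(t,y;f)$ is almost periodic in $t$ uniformly in $y\ge0$, as in \cite{LLS}.

Solutions of \eqref{ode} are ordered, so two almost periodic solutions with the same mean coincide. Hence, on taking the closure of its translates, an almost periodic solution for one $g$ extends uniquely to a continuous family $V(t;g)=V(0;g\cdot t)$ on $\Omega$. We call such a family an \emph{almost periodic state}. It is \emph{uniformly attracting from below} if, for some $\eta\in(0,\min V)$, the solution of \eqref{ode} with $w(0)=V(0;g)-\eta$ satisfies $V(t;g)-w(t)\to0$ as $t\to\infty$, uniformly in $g$.

The next two conditions are assumed only where stated.

\medskip
\noindent{\bf (H3)} {\it The mean value of $f_u(t,0)$ is positive.}

\medskip
\noindent{\bf (H4)} {\it For each $g\in\Omega$ and each positive solution $w$ of \eqref{ode}, there is an almost periodic state $V\ge0$ with $w(t)-V(t;g)\to0$ as $t\to\infty$. If $w<V$, then $V$ is uniformly attracting from below.}

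\medskip
Condition (H4) describes monostable, bistable and multistable kinetics without reference to a linearization. For example, it holds if there are finitely many nonnegative almost periodic states, the largest attracts everything above it, and each gap between consecutive states is attracted to one of its ends, uniformly on compact subsets. It also holds for $f=\alpha(t)f_0(u)$ with $\inf\alpha>0$, whatever the zero set of $f_0$.

\subsection{Main results}

\begin{theorem}[Semi-waves]\label{thm1}
Assume (H1) and (H2).
\begin{itemize}
\item[(1)] The stationary semi-waves form an empty, finite or infinite sequence $U_1,U_2,\dots$, whose levels and speeds satisfy
\[
W_1>W_2>\cdots\quad\text{a.e.},\qquad c_1>c_2>\cdots>0 .
\]
If the sequence is infinite, then $c_j\to0$.
\item[(2)] If $W_j$ agrees a.e.\ with an almost periodic state that is uniformly attracting from below, then $U_j$ is almost periodic.
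\item[(3)] If $f$ is periodic in $t$, or if (H4) holds, then every $U_j$ is almost periodic. In the first case it has the period of $f$.
\end{itemize}
\end{theorem}

Let $H_j$ be the position function of $U_j$. For a solution $(u,h)$ of $(P_g)$, set
\[
\Delta_j(t)=\sup_{0\le y\le h(t)}e^{-y}\,|u(t,h(t)-y)-U_j(t,y;g)| .
\]

\begin{theorem}[Spreading speeds and convergence]\label{thm2}
Assume (H1) and (H2). There is a set $\Omega_0\subset\Omega$ of full measure, equal to $\Omega$ if every $U_j$ is almost periodic, such that for every $g\in\Omega_0$ and every solution $(u,h)$ of $(P_g)$ the limit
\[
c=\lim_{t\to\infty}h(t)/t
\]
exists. Moreover, the following hold.
\begin{itemize}
\item[(1)] Either $c=0$, or $c=c_j$ for some $j$. In the second case $h-H_j$ is bounded below and
\[
\lim_{T\to\infty}\frac1T\int_0^T\Delta_j(t)\,dt=0 .
\]
\item[(2)] Let $c=c_j$. There are $a\in\R$ and $C,\gamma_0>0$ with
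\begin{equation}\label{exp}
|h(t)-H_j(t)-a|+|h'(t)-H_j'(t)|+\Delta_j(t)\le Ce^{-\gamma_0t}\qquad(t\ge1)
\end{equation}
if and only if
\begin{equation}\label{plateau}
\limsup_{t\to\infty}\,[u(t,c't)-W_j(t;g)]\le0\qquad\text{for some }c'\in[0,c_j).
\end{equation}
\item[(3)] If $h(t)\to\infty$ and $u(t,\cdot)-V(t;g)\to0$ locally uniformly for an almost periodic state $V$, then $c=\max\{c_j: W_j\le V\text{ a.e.}\}$, where $\max\emptyset=0$.
\item[(4)] If (H3) holds and $h(t)\to\infty$, then $c>0$.
\end{itemize}
\end{theorem}

\begin{corollary}[Monostable case]\label{cor}
Assume (H1)--(H3). Suppose there is an almost periodic state $V>0$ such that, for each $w_0>0$, the solution of \eqref{ode} with $w(0)=w_0$ satisfies $w(t)-V(t;g)\to0$ uniformly in $g$. Then there is exactly one stationary semi-wave $U_1$. It is almost periodic and has level $V$. Every solution of \eqref{main} with $h(t)\to\infty$ satisfies \eqref{exp} with $j=1$, and
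\[
\lim_{t\to\infty}\ \max_{0\le x\le h(t)}|u(t,x)-U_1(t,h(t)-x;f)|=0 .
\]
\end{corollary}

The corollary covers the nonlinearities of both \cite{LLS} and \cite{DuMa}. It does not require $V$ to be linearly stable.

\begin{theorem}[Spreading without a speed]\label{thm3}
For every $\mu>0$ there are a $C^\infty$ function $f$ satisfying (H1)--(H3) and a solution of \eqref{main} such that $\liminf_{t\to\infty}u(t,x)>0$ locally uniformly in $x$, and
\[
0<\liminf_{t\to\infty}\frac{h(t)}t<\limsup_{t\to\infty}\frac{h(t)}t .
\]
\end{theorem}

By Theorem \ref{thm2}, this $f$ has a stationary semi-wave that is not almost periodic.

\section{Preliminary}

From now on (H1) and (H2) are in force. Solutions are extended by zero beyond the free boundary. The letter $L$ denotes a bound for $|g_u|$ on the bounded range of $u$ under consideration.

\subsection{Estimates and comparison principles}

We use the following standard facts; see \cite{DuLi,DuLou,DGP} and \cite[Section 3.3]{LLS}. Their proofs need only the regularity in (H1) and a bound on $u$.

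Problem $(P_g)$ has a unique global classical solution, which depends continuously on the nonlinearity and on $u_0$ on bounded time intervals. It satisfies $h'>0$ and $0<u\le\max\{M,\max u_0\}$ for $x<h(t)$. The functions $h'$ and $u_x$ are bounded in terms of $f$, $\mu$, $\|u_0\|_{C^2}$ and a lower bound for $h_0$. For $t\ge1$, the function $u(t,h(t)-y)$ is bounded in $C^{1+\alpha/2,2+\alpha}$ for some $\alpha>0$.

A pair $(w,\xi)$, with $w\ge0$ defined for $l(t)\le x\le\xi(t)$, is a \emph{lower solution} if
\[
w_t\le w_{xx}+g(t,w),\qquad w(t,\xi(t))=0,\qquad \xi'(t)\le-\mu w_x(t,\xi(t)).
\]
If it lies below a solution $(u,h)$ initially and on the curve $x=l(t)$, then $\xi\le h$ and $w\le u$ at later times. When $l=0$, the lateral condition may be replaced by $w_x(t,0)=u_x(t,0)=0$.

\begin{lemma}\label{reflect}
A solution of $(P_g)$ satisfies $u(t,x)\ge u(t,x')$ whenever $0\le x\le x'$ and $x+x'\ge2h_0$. In particular it is nonincreasing for $x\ge h_0$.
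\end{lemma}

\begin{proof}
This is the usual reflection argument (cf.\ \cite{DuLou}). Extend $u$ evenly and fix $l\ge h_0$. The region $l<x<h(t)$ is empty at $t=0$. In it, both $u(t,x)$ and $u(t,2l-x)$ solve the equation. They agree at $x=l$, and the first vanishes at $x=h(t)$. The maximum principle gives $u(t,x)\le u(t,2l-x)$.
\end{proof}

\begin{lemma}\label{positive}
Assume (H3). There is $z_0>0$ such that, for all $g\in\Omega$, every solution of $(P_g)$ with $\sup h>z_0$ satisfies $\liminf h(t)/t>0$ and $\liminf u(t,x)>0$ locally uniformly in $x$.
\end{lemma}

\begin{proof}
Let $\hat a>0$ be the mean of $g_u(t,0)$, which does not depend on $g$. Approximation by trigonometric polynomials gives a bounded $p$ with $p'\le g_u(t,0)-\hat a/2$. Put $c_0=\sqrt{\hat a}/2$. Let $\psi$ solve
\[
\psi''-c_0\psi'+\hat a\psi/4=0,\qquad\psi(0)=0,\quad\psi'(0)=1
\]
up to its first maximum point $z_0$, and continue it as a constant. Choose $t_0$ with $h(t_0)>z_0$. For small $\epsilon$ and $0<\epsilon'\le\min\{c_0,\mu\epsilon\inf e^p\}$, the function
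\[
\epsilon e^{p(t)}\psi\big(z_0+\epsilon'(t-t_0)-x\big)
\]
is a lower solution lying below $u$ at time $t_0$. Both assertions follow.
\end{proof}

\subsection{Entire solutions and wave measures}

Let $\cE$ be the set of pairs $(g,U)$ with $g\in\Omega$ and $U$ a bounded solution of \eqref{profile}. We give it the topology of locally uniform convergence and the time translation flow.

\begin{lemma}
The set $\cE$ is compact. Its elements satisfy $U\le M$ and are uniformly bounded in $C^{1+\alpha/2,2+\alpha}$, and their levels solve \eqref{ode}. Either $U\equiv0$, or $U_y>0$ on $\R\times[0,\infty)$.
\end{lemma}

\begin{proof}
We have $U_t\le U_{yy}+g(t,U)$. Comparison with \eqref{ode} from arbitrarily early times gives $U\le M$. Comparison over a unit time interval with the solution of $z_t=z_{yy}+Lz$, with boundary value $0$ and initial value $M$, gives $U\le Cy$. So $k$ is uniformly bounded. The $L^p$ and Schauder estimates give the stated bounds and compactness. Letting $y\to\infty$ shows that $W$ solves \eqref{ode}.

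If $U\not\equiv0$, then $W(t)>0$ for all $t$. The strong maximum principle for $U_y$ and the Hopf lemma for $U$ then give $U_y>0$.
\end{proof}

A \emph{wave measure} is an ergodic invariant probability measure $\nu$ on $\cE$ with $U\not\equiv0$ almost surely. It projects onto $\PP$. Write
\[
c(\nu)=\int k(0)\,d\nu>0,\qquad \overline W(\nu)=\int W(0)\,d\nu .
\]
The law of a stationary semi-wave is a wave measure.

\begin{lemma}\label{lyap}
Every wave measure satisfies $\int g_u(0,W(0))\,d\nu\le0$.
\end{lemma}

\begin{proof}
Take a $\nu$-typical $(g,U)$, so that $H(t)\to\infty$. Let
\[
\alpha_K(t)=\min\{g_u(t,r):U(t,K)\le r\le W(t)\}.
\]
Once $H(t)\ge K$, the positive bounded function $w=W-U^0$ satisfies $w_t\ge w_{xx}+\alpha_Kw$ for $x\le0$. On $[-l,0]$ it therefore dominates a positive multiple of
\[
\exp\Big(\int_0^t\alpha_K-\frac{\pi^2t}{l^2}\Big)\sin\frac{\pi|x|}{l}.
\]
Birkhoff's theorem gives $\int\alpha_K(0)\,d\nu\le\pi^2/l^2$. Let $l,K\to\infty$.
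\end{proof}

\section{Basic Properties of Monotone Fronts}

In this section we compare monotone solutions with a typical element of a wave measure $\nu$. Let $c=c(\nu)$, fix $c'\in[0,c)$, and put
\[
\lambda=\min\{1,(c-c')/4\},\qquad\gamma=\lambda^2/2 .
\]
Let $\varpi$ be a concave modulus of continuity for all the functions $g_u(t,\cdot)$ on $[-1,M+1]$. Let $\epsilon_*=\epsilon_*(\lambda)$ be the largest number in $(0,1]$ with $\varpi(\epsilon_*)\le\lambda^2/2$. It is nondecreasing in $\lambda$.

We also fix a process $Z(t)$ with continuous paths, jointly stationary and ergodic with $(g,U)$, such that
\[
W\le Z\le M+1,\qquad \EE(Z-W)\le\epsilon_* .
\]
It will serve as an upper bound for the solutions being compared with $U$. Unless another choice is stated, $Z=W+\epsilon_*$.

\subsection{Good times}

Let
\[
b_0(t)=\max\{g_u(t,r):U(t,K)-1/K\le r\le Z(t)\}.
\]
By Lemma \ref{lyap} and Jensen's inequality, $\lim_{K\to\infty}\EE b_0\le\varpi(\epsilon_*)<\lambda^2$. Fix $K\ge4$ with $\EE b_0<\lambda^2$, and define
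\[
b=b_0+\lambda^2-\EE b_0,\qquad \rho=b+2\lambda^2-\lambda(k-c'),\qquad
m(t)=\min\Big\{1,\min_{0\le y\le K}U_y(t,y)\Big\}.
\]
Then $b\ge b_0$, $\EE b=\lambda^2$ and $\EE\rho\le-2\gamma$. For $N\in\mathbb N$, call a time $s$ \emph{$N$-good} if
\begin{equation}\label{good}
e^{\int_s^t\rho}\le Nm(t)e^{-\gamma(t-s)}\quad\text{and}\quad e^{\int_s^tb}\ge\frac1N\qquad\text{for all }t\ge s .
\end{equation}
The $N$-good times form a closed set. At such a time $W(s)\ge m(s)\ge1/N$. Since $b$ and $\rho$ are bounded, there is $N'$, depending on $N$ but not on $s$, such that $m(s+1)\ge1/N'$ and $s+3$ is $N'$-good.

\begin{lemma}\label{goodlemma}
\begin{itemize}
\item[(1)] Almost surely, $0$ is $N$-good for some $N$. Hence the density of the $N$-good times tends to $1$ as $N\to\infty$, almost surely.
\item[(2)] Suppose $\nu$ is the only invariant probability measure on a compact invariant set $\cK\subset\cE$ on which $W(0)$ is positive and continuous, and let $Z=W+\epsilon_*$. Then for some $N$, all times are $N$-good for all elements of $\cK$.
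\end{itemize}
\end{lemma}

\begin{proof}
(1) By Birkhoff's theorem it suffices to show $\ln m(t)=o(t)$ almost surely. Let $A=\sup_\cE k$ and $p=e^{-Ay}U_y$. Then $p$ solves a linear equation
\[
p_t=p_{yy}+\beta p_y+\alpha p,\qquad|\alpha|,|\beta|\le C.
\]
Evaluating \eqref{profile} at $y=0$ gives $U_{yy}=kU_y$ there, so $p_y(t,0)\le0$.

Let $\vartheta$ solve $\vartheta_t=\vartheta_{yy}+C\vartheta_y-C\vartheta$ with $\vartheta_y(t,0)=0$. Take its initial function smooth, nonzero, nonincreasing, at most $1$, and supported in $[0,1]$. Since $\vartheta_y\le0$, comparison gives $p(t+\tau,y)\ge e^{-A}m(t)\vartheta(\tau,y)$. Thus, for a constant $\kappa>0$,
\begin{equation}\label{harnackm}
m(t+\tau)\ge\kappa\,m(t)\qquad(1\le\tau\le2).
\end{equation}
The stationary sequence $\ln m(n+1)-\ln m(n)$ is therefore bounded below, so $n^{-1}\ln m(n)$ converges almost surely. By stationarity it tends to $0$ in probability, so the limit is $0$. Inequality \eqref{harnackm} and $m\le1$ handle noninteger times.

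(2) Here $b,\rho,m$ are given by continuous functions on $\cK$, and $m$ has a positive minimum. By unique ergodicity, the time averages of $b$ and $\rho$ converge uniformly.
\end{proof}

\subsection{Upper and lower barriers}

Fix $B\ge\max\{1,M\}$ bounding $U_y$ and $k$ on $\cE$. A \emph{front} is a pair $(u,h)$, defined for $t\ge t_0\ge0$, that solves $u_t=u_{xx}+g(t,u)$ on $0<x<h(t)$, satisfies the two free boundary conditions, and obeys
\[
0<u\le B,\qquad -B\le u_x\le0\quad\text{on }[0,h(t)),\qquad 0\le h'\le B .
\]
No condition is imposed at $x=0$. Constants below may depend on $N$, $B$ and the data fixed above, but not on the front or on the particular $(g,U)$.

Let $\xi=H(t)+a$. We say that $\cB^\pm(t,a,\eta)$ holds if
\begin{gather}
\pm(\xi-h(t))\ge0,\qquad \pm(U^a-u)(t,x)\ge-\eta e^{\lambda(\xi-x)}\quad\text{for }c't\le x\le\xi,\notag\\
\eta e^{\lambda(\xi-c't)}\ge1.\label{leftend}
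\end{gather}
So $\cB^+$ is an upper bound for $u$ and $\cB^-$ is a lower bound. Both persist when $\eta$ increases, and
\begin{equation}\label{relax}
\cB^\pm(t,a,\eta)\ \Longrightarrow\ \cB^\pm(t,a\pm r,e\eta)\qquad(0\le r\le1).
\end{equation}
Whenever the sign $+$ is used in Lemmas \ref{trap} and \ref{step}, we assume
\begin{equation}\label{ceiling}
u(t,c't)\le Z(t)\qquad\text{for all }t\ge s .
\end{equation}
No such assumption is made for the sign $-$.

\begin{lemma}\label{trap}
There are $C_1\ge1$ and $0<\eta_1<\min\{1/N,1/C_1\}$ with the following property. If $s\ge t_0$ is $N$-good, $\eta\le\eta_1$ and $\cB^\pm(s,a,\eta)$ holds, then
\[
\cB^\pm\big(t,\ a\pm C_1\eta,\ C_1\eta e^{-\gamma(t-s)}\big)\qquad\text{holds for all }t\ge s .
\]
\end{lemma}

\begin{proof}
Choose a smooth $\phi$ with $0\le\phi(z)\le e^{\lambda z}$, $\phi=0$ on $[0,1]$, and $\phi=e^{\lambda z}$ for $z\ge2$. Let $A=e^4NB$, let $A'$ be a large constant fixed below, and set
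\[
q(t)=A\eta e^{\int_s^t\rho},\qquad\sigma(t)=A\eta+A'\int_s^t\frac qm,\qquad\xi(t)=H(t)+a\pm\sigma(t),
\]
\[
w(t,x)=U(t,z)\pm q(t)\phi(z),\qquad z=\xi(t)-x .
\]
By \eqref{good}, $q\le q/m\le AN\eta e^{-\gamma(t-s)}$. For $\eta_1$ small we therefore have
\[
\sigma\le1,\qquad0<\sigma'<\lambda,\qquad qe^{\lambda K}\le1/K .
\]
At $x=c't$, \eqref{good} and \eqref{leftend} give
\begin{equation}\label{big}
qe^{\lambda z}\ge Ae^{-1}\exp\int_s^t(b+2\lambda^2)>B .
\end{equation}
Hence $z>K$ and $\pm(w-u)>0$ there. We claim that for all $t\ge s$,
\begin{equation}\label{strict}
\pm(\xi-h)>0,\qquad\pm(w-u)>0\quad\text{for }c't\le x\le\min\{\xi,h\}.
\end{equation}
This holds at $t=s$. Indeed, for $z\le2$ the shift by $\sigma(s)$ changes $U$ by at least $A\eta/N>e^3\eta$. For $z\ge2$ we have $q\phi>\eta e^{\lambda(z+1)}$.

Suppose \eqref{strict} first fails at time $t$. If $\xi(t)=h(t)$, comparison of the slopes at this point gives $\pm(k-h')\ge0$. Then $\pm(\xi'-h')\ge\sigma'>0$, which is impossible at a first contact.

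Otherwise $w=u$ at an interior point $x$, and there
\[
\mathcal N:=\pm\big(w_t-w_{xx}-g(t,w)\big)\le0.
\]
On the other hand, for some $r$ between $U(t,z)$ and $u(t,x)$,
\[
\mathcal N=\sigma'U_y+q\big(\rho\phi+\xi'\phi'-\phi''-g_u(t,r)\phi\big).
\]
If $z\le K$, then $\mathcal N\ge(A'-C)q$, with $C$ independent of $A'$ because $|\xi'|\le B+1$. We fix $A'>C$ and obtain a contradiction.

If $z>K$, we locate $r$ using the monotonicity of $u$. For the sign $+$,
\[
U(t,K)\le r\le u(t,x)\le u(t,c't)\le Z(t).
\]
For the sign $-$,
\[
Z(t)\ge r\ge u(t,x)\ge u(t,\xi-K)\ge w(t,\xi-K)\ge U(t,K)-1/K .
\]
In both cases $g_u(t,r)\le b(t)$. Hence
\[
\mathcal N\ge qe^{\lambda z}(\rho+\lambda k-\lambda\sigma'-\lambda^2-b)
=qe^{\lambda z}(\lambda^2+\lambda c'-\lambda\sigma')>0,
\]
again a contradiction.

Now \eqref{big} and \eqref{strict} give $\cB^\pm(t,a\pm\sigma(t),q(t))$. Since $\sigma\le C\eta$, the lemma follows from \eqref{relax}.
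\end{proof}

We say that a front is \emph{captured} by $U$ if, for some $N$, some $N$-good time $s\ge t_0$ and some $\eta\le\eta_1$,
\begin{equation}\label{capture}
u\big(s,\ c's+\lambda^{-1}\ln(1/\eta)\big)\ge W(s)-\eta .
\end{equation}
By monotonicity, this implies $\cB^-(s,a,\eta)$ with $H(s)+a=c's+\lambda^{-1}\ln(1/\eta)$. So, by Lemma \ref{trap}, \emph{$h-H$ is bounded below for every captured front}.

\subsection{Squeezing and exponential convergence}

We first show that an interior gap between two almost ordered fronts produces a gap between their free boundaries.

\begin{lemma}\label{gain}
For $R\ge2$ there are $\epsilon,\kappa\in(0,1/2]$ with the following property. Let $0<d\le1$, and let $(u_1,h_1)$, $(u_2,h_2)$ be fronts for the same $g$. Assume that on $[s,s+3]$,
\[
R+2\le h_1\le h_2,\qquad u_2-u_1\ge-\epsilon d\quad\text{for }0\le h_1(t)-x\le R+2 .
\]
Assume also that $(u_2-u_1)(s+1,x_0)\ge d$ at a point with $1\le h_1(s+1)-x_0\le R$. Then at $t=s+3$,
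\[
h_2\ge h_1+\kappa d,\qquad u_2(t,x+\kappa d)\ge u_1(t,x)\quad\text{for }x\ge h_1-R .
\]
\end{lemma}

\begin{proof}
Take $s=0$. The function $\omega(t,y)=(u_2-u_1)(t,h_1(t)-y)$ solves a linear parabolic equation with bounded coefficients on $[0,3]\times[0,R+2]$. Let $\omega_0$ solve the same equation with values $\max\{-\omega,0\}$ on the parabolic boundary. These values are at most $\epsilon d$ and vanish at $y=0$. So $0\le\omega_0\le C\epsilon dy$ on $[2,3]\times[0,R]$.

The solution $\omega+\omega_0$ is nonnegative and is at least $d$ at a point of $\{1\}\times[1,R]$. The Harnack inequality and the Hopf barrier give $\omega+\omega_0\ge2\kappa_0dy$ on $[2,3]\times[0,R]$, with $\kappa_0=\kappa_0(R,B,L)>0$. For small $\epsilon$, therefore,
\begin{equation}\label{hopf}
\omega(t,y)\ge\kappa_0dy\qquad\text{on }[2,3]\times[0,R].
\end{equation}

Let $v(t,y)=u_1(t,h_1(t)-y)$ and $\xi(t)=h_1(t)+\kappa d(t-2)$. Define
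\[
w(t,x)=v(t,z)+\beta d(e^{Az}-1),\qquad z=\xi(t)-x\in[0,R],\quad2\le t\le3 .
\]
Choose $A$ with $A^2\ge A(B+1)+L+1$. Then choose $\beta>0$ with $\beta(e^{Az}-1)\le\min\{1,\kappa_0z/2\}$ on $[0,R]$. Finally take $0<\kappa<\min\{1/2,\beta/B,\mu\beta A,\kappa_0/(2B)\}$. We obtain
\[
w_t-w_{xx}-g(t,w)\le d(\kappa B-\beta)<0,\qquad \xi'<h_1'+\mu\beta dA=-\mu w_x(t,\xi).
\]
By \eqref{hopf}, $w\le u_2$ at $t=2$. On the curve $z=R$,
\[
u_2\ge v(t,R)-B\kappa d+\kappa_0d(R-\tfrac12)\ge v(t,R)+\kappa_0dR/2\ge w .
\]
The comparison principle gives $h_2\ge\xi$ and $u_2\ge w$. Evaluating at $t=3$ proves the lemma.
\end{proof}

\begin{lemma}\label{step}
For $R_0\ge3$ there are $\epsilon_0\in(0,\eta_1]$, $\kappa_1\in(0,1/4]$ and $T_0\ge3$ with the following property. Let $s\ge t_0$ be $N$-good, let $0<d\le1$, and assume $\cB^\pm(s,a,\epsilon_0d)$. Then for all $t\ge s+T_0$:
\begin{itemize}
\item[(1)] $\cB^\pm(t,a\pm\kappa_1d/2,\epsilon_0d/2)$ holds;
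\item[(2)] $\cB^\pm(t,a\mp\kappa_1d,\epsilon_0d/2)$ holds, provided that $\pm(U^a-u)(s+1,x_0)\ge2d$ at a point with
\[
H(s+1)+a-R_0\le x_0\le\min\{h(s+1),H(s+1)+a\}-2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $C_1',\eta_1'$ be the constants of Lemma \ref{trap} for $N'$. Choose $R\ge R_0+1$ with
\[
Be^{-\lambda R}\le\min\{1/(4C_1'),\eta_1'/2\}.
\]
Take $\epsilon,\kappa$ from Lemma \ref{gain} and put $\kappa_1=\kappa/2$. The number $\epsilon_0$ is chosen small after these, and $T_0$ is chosen large at the end. Assertion (1) follows from Lemma \ref{trap} and \eqref{relax}.

For (2), put $\eta=\epsilon_0d$ and $a_1=a\pm C_1\eta$. Then $\cB^\pm(t,a_1,C_1\eta)$ holds on $[s,s+3]$. We apply Lemma \ref{gain} with $(u_1,u_2)=(U^{a_1},u)$ for the sign $-$, and $(u_1,u_2)=(u,U^{a_1})$ for the sign $+$.

To check its hypotheses, note that $0\le H+a_1-h_1\le R_0+1+2B$ on $[s,s+3]$. By \eqref{leftend},
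\[
H+a_1-c't\ge\lambda^{-1}\ln\frac1{C_1\epsilon_0}.
\]
For small $\epsilon_0$, the strip $0\le h_1-x\le R+2$ therefore lies in $x\ge c't$, and $u_2-u_1\ge-\epsilon d$ in it. Also $1\le h_1(s+1)-x_0\le R$, and the gap at $x_0$ is at least $2d-BC_1\eta\ge d$.

Set $a_2=a_1\mp\kappa d$ and $z=H(s+3)+a_2-x$. At time $s+3$, Lemma \ref{gain} gives $\pm(H+a_2-h)\ge0$, and $\pm(U^{a_2}-u)\ge0$ for $0\le z\le R$. For $z>R$ we use $|U^{a_2}-U^{a_1}|\le B\kappa d$. This proves $\cB^\pm(s+3,a_2,\eta_2)$ with
\[
\eta_2=eC_1\eta+B\kappa de^{-\lambda R}.
\]
For small $\epsilon_0$ we have $\eta_2\le\eta_1'$ and $C_1\eta+C_1'\eta_2\le\kappa d/2$. Lemma \ref{trap}, started at $s+3$, and \eqref{relax} yield
\[
\cB^\pm\big(t,\ a\mp\kappa d/2,\ eC_1'\eta_2e^{-\gamma(t-s-3)}\big).
\]
Since $\eta_2/d$ is a constant, (2) holds for a large $T_0$ independent of $d$.
\end{proof}

We will use the following counting fact. Let $S$ be a closed set of times with positive lower density, and let $s_{n+1}$ be the first point of $S$ in $[s_n+T_0,\infty)$. Then $S\cap[s_0,s_n)$ has measure at most $nT_0$, so
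\begin{equation}\label{count}
s_n=O(n).
\end{equation}

\begin{proposition}\label{converge}
Suppose the $N$-good times have positive lower density for some $N$. Let $(u,h)$ be a captured front with $u(t,c't)\le Z(t)$ for all large $t$. Then there are $a\in\R$ and $C,\gamma_0>0$ such that
\[
|h(t)-H(t)-a|\le Ce^{-\gamma_0t},\qquad|u(t,h(t)-y)-U(t,y)|\le Ce^{\lambda y-\gamma_0t}\quad(0\le y\le h(t)).
\]
If all times are $N$-good, and \eqref{ceiling} and \eqref{capture} hold with $s=0$ and $\eta=\eta_1$, then $C$ and $\gamma_0$ depend on the front only through $B$ and $h(0)$, and not on $(g,U)$.
\end{proposition}

\begin{proof}
At a large $N$-good time $s$, $\cB^+(s,a,\eta_1)$ holds for all sufficiently large $a$, because $u\le B$. Together with capture and Lemma \ref{trap}, this gives $a_0^-<a_0^+$ such that $\cB^\pm(t,a_0^\pm,Ce^{-\gamma t})$ hold for all large $t$. Put
\[
D_0=a_0^+-a_0^-,\qquad R_0=D_0+3,\qquad\theta=\frac1{4N'\max\{1,D_0\}} .
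\]
We construct $N$-good times $s_n$ and numbers $a_n^\pm$ such that
\begin{equation}\label{induct}
D_n:=a_n^+-a_n^-=(1-\kappa_1\theta/2)^nD_0,\qquad\cB^\pm(s_n,a_n^\pm,\epsilon_0\theta D_n)\text{ both hold}.
\end{equation}
For $n=0$, take $s_0$ large.

Given \eqref{induct}, let $d=\theta D_n$ and $x_0=H(s_n+1)+a_n^--3$. Lemma \ref{trap} gives $h\ge H+a_n^--1$, so $x_0$ is in the range required by Lemma \ref{step}(2) for both signs. Moreover
\[
(U^{a_n^+}-U^{a_n^-})(s_n+1,x_0)\ge m(s_n+1)\min\{1,D_n\}\ge4d .
\]
Hence Lemma \ref{step}(2) applies for at least one sign. Use Lemma \ref{step}(1) for the other. This gives \eqref{induct} at the first $N$-good time $s_{n+1}\ge s_n+T_0$.

Since $|a_{n+1}^\pm-a_n^\pm|\le D_n$, there is $a$ with $a_n^\pm=a+O(D_n)$. For $t\ge s_n$, Lemma \ref{trap} now gives $|h-H-a|\le CD_n$ and
\[
|u(t,h-y)-U(t,y)|\le CD_ne^{\lambda y}\qquad\text{for }0\le y\le h-c't.
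\]
For larger $y$ the last inequality follows from \eqref{leftend} and boundedness. By \eqref{count}, these bounds decay exponentially in $t$. Under the last hypotheses of the proposition, $a_0^\pm$ and $s_0$ can be chosen uniformly and $s_n=s_0+nT_0$.
\end{proof}

\section{Semi-Wave Solutions and Proof of Theorem \ref{thm1}}

Throughout this section $c'=0$.

\begin{proof}[Proof of Theorem \ref{thm1}(1)]
Let $\nu,\tilde\nu$ be wave measures, possibly equal, with $\overline W(\nu)\le\overline W(\tilde\nu)$. Choose $g$ with law $\PP$, and then choose $U$ and $\tilde U$ independently from the conditional laws of $\nu$ and $\tilde\nu$. This defines an invariant measure on triples $(g,U,\tilde U)$. Almost all its ergodic components have marginals $\nu$ and $\tilde\nu$. Fix such a component.

By uniqueness for \eqref{ode}, the sign of $\tilde W-W$ is invariant, hence almost surely constant. So $W\le\tilde W$, with strict inequality if the means differ. We apply Section 4 to $U$ and the front
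\[
u(t,x)=\tilde U(t,h(t)-x),\qquad h(t)=\tilde H(t)+1,\qquad t\ge0 .
\]

\textbf{Step 1.} \emph{For any admissible choice of $Z$, this front is captured almost surely.}

Choose $N$ so that $0$ is $N$-good with probability greater than $1/2$. Then choose $y$ so that $\tilde U(0,y)>W(0)-\eta_1$ with probability greater than $1/2$. Both properties hold together at arbitrarily large times. Since $h(t)\to\infty$, \eqref{capture} follows.

\textbf{Step 2.} \emph{If $\overline W(\tilde\nu)-\overline W(\nu)\le\epsilon_*$, then $U=\tilde U$ almost surely.}

We may take $Z=\tilde W$, and then \eqref{ceiling} holds. Proposition \ref{converge} gives $\tilde U(t,y)-U(t,y)\to0$ almost surely for each $y$. This difference is stationary, so it vanishes identically.

\textbf{Step 3.} \emph{If $\overline W(\nu)<\overline W(\tilde\nu)$, then $c(\nu)<c(\tilde\nu)$.}

Take $Z=W+\epsilon_*$ and $N$ as in Step 1. There are $d\in(0,1]$ and $R_0\ge3$ such that
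\[
\tilde U(s+1,R_0-1)\ge W(s+1)+2d
\]
with probability greater than $1/2$. Let $S$ be the set of $N$-good times with this property. It is closed and has positive density. By Step 1 and Lemma \ref{trap}, $\cB^-(s_0,a,\epsilon_0d)$ holds for some $a$ and some large $s_0\in S$.

Since $h\ge H+a-1$ afterwards, Lemma \ref{step}(2) applies with $x_0=H(s_0+1)+a-R_0$. Repeating the argument along $S$ gives $\cB^-(s_n,a+n\kappa_1d,\epsilon_0d)$, with $s_n=O(n)$ by \eqref{count}. Birkhoff's theorem yields $c(\tilde\nu)>c(\nu)$.

\textbf{Step 4.} Apply Step 2 with $\tilde\nu=\nu$. Two conditionally independent samples coincide, so $\nu$ is carried by the graph of a Borel map $g\mapsto\mathcal U(g)$. Consider the pairs $(g,U)$ such that $U(\cdot+s,\cdot)=\mathcal U(g\cdot s)$ for almost every $s$. They form an invariant Borel set of full measure with at most one point over each $g$. Thus every wave measure is the law of a stationary semi-wave.

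By Steps 2 and 3, distinct semi-waves have strictly ordered levels, and their speeds are ordered in the same way. Given $c_0>0$, the mean levels of those with speed at least $c_0$ lie in $[0,M]$ and are separated by at least $\epsilon_*(\min\{1,c_0/4\})$. So there are only finitely many of them. This proves (1).
\end{proof}

For the remaining parts we need a family of test solutions. Let $U=U_j$, and suppose its level agrees a.e.\ with an almost periodic state $V$. Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,0]$, $\chi>0$ on $(0,1)$ and $\chi(1)=0$. For $0<\eta<\min\{1,\min V\}$, put $r=\lambda^{-1}\ln(1/\eta)$. Let $u^g$ solve $(P_g)$ with
\[
h_0=r+1,\qquad u_0(x)=(V(0;g)-\eta)\chi(x-r).
\]
By the maximum principle $u^g$ is nonincreasing in $x$. It is a front, with $B$ independent of $g$ and $\eta$. If $\eta\le\eta_1$, then for almost every $g$ for which $0$ is $N$-good, it is captured at time $0$. Lemma \ref{trap} then gives
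\begin{equation}\label{test}
u^g(t,H(t)-1-y)\ge U(t,y;g)-e^{\lambda y-\gamma t}\qquad(0\le y\le H(t)-1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}(2)]
Let $\nu$ be the law of $U=U_j$ and let $c=c_j$. Put $c^-=c_{j+1}$, or $c^-=0$ if $U_j$ is the last semi-wave. Choose a small $\delta>0$ with
\[
(1-3\delta)(c-\delta)-3\delta(L+2)>c^- .
\]
Choose $N$ so that $0$ is $N$-good with probability greater than $1-\delta$. Take $\eta\le\eta_1$ so small that $V-\eta$ is uniformly attracted to $V$. Define the width $\ell$ and the position $X$ by
\[
U(t,\ell(t))=V(t)-\eta,\qquad X(t)=H(t)-\ell(t).
\]
The main point is that $\ell$ is bounded.

\textbf{Step 1.} \emph{A lower bound for the advance of $X$.}

For $T>0$, the set
\[
G=\{g:\ u^g(T,(c-\delta)T+r+1)>V(T;g)-\eta\}
\]
is open. Choose $y$, independent of $T$, so that $U(T,y)>V(T)-\eta/2$ with probability greater than $1-\delta$. For large $T$, also $H(T)>(c-\delta/2)T$ with probability greater than $1-\delta$. By \eqref{test}, $\PP(G)>1-3\delta$ for large $T$. If $g\in G$, comparison of $U^0$ with $u^g(t,|x-X(0)+r+1|)$ gives
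\[
X(T)\ge X(0)+(c-\delta)T .
\]

For general $g$, let $w$ solve \eqref{ode} with $w(0)=V(0)-\eta$. The maximum principle on $x\le X(0)$ gives
\[
U^0(t,x)\ge w(t)-Me^{x-X(0)+(L+1)t}.
\]
By uniform attraction, $X(T)\ge X(0)-(L+2)T$ for all large $T$.

For all but countably many $T$, the map $g\mapsto g\cdot T$ is uniquely ergodic. Fix such a large $T$. Let $\Psi=c-\delta$ on $G$ and $\Psi=-(L+2)$ elsewhere. Then $\Psi$ is lower semicontinuous, $\EE\Psi>c^-$, and
\begin{equation}\label{width}
\ell(T)-\ell(0)\le H(T)-T\Psi(g)\qquad\nu\text{-almost surely}.
\end{equation}

\textbf{Step 2.} \emph{The width $\ell(0)$ is essentially bounded.}

Suppose not. Since $\nu$ is carried by a graph, it is ergodic for the time-$T$ map. So along a typical orbit, $\ell_n=\ell(nT)$ is unbounded and returns infinitely often below a fixed number. Its increments are bounded above by \eqref{width}.

For large $i$, consider a passage of $\ell_n$ from below $i$ to above $2i$. It provides $n_1<n_2$ with $\ell_n\ge i$ on $[n_1,n_2]$ and $\ell_{n_2}\ge\ell_{n_1}$, where $n_2-n_1\to\infty$ as $i\to\infty$. Let $\nu'$ be a weak limit of the empirical measures of these orbit segments. It is invariant under the time-$T$ map, so it projects onto $\PP$. It is carried by the set where $U(0,\cdot)\le V(0;g)-\eta$. Summing \eqref{width} and using the semicontinuity of $\Psi$, we obtain
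\[
\frac1T\int H(T)\,d\nu'\ge\EE\Psi>c^- .
\]
Average the translates of $\nu'$ over $[0,T]$. The result is a flow invariant measure, carried by $\{W<V\}$, for which $k(0)$ has mean greater than $c^-$. By part (1), each of its ergodic components is the zero solution or some $U_i$ with $i>j$. These have speed at most $c^-$, a contradiction.

\textbf{Step 3.} Let $\cK$ be the support of $\nu$. By Step 2 there is $\bar\ell$ such that, on $\cK$,
\[
V(t)-\eta\le U(t,\bar\ell)\le W(t)\le V(t)\qquad\text{for all }t.
\]
Uniform attraction, applied from arbitrarily early times, gives $W=V$ on $\cK$. By Dini's theorem, $U(0,y)\to V(0;g)$ uniformly on $\cK$. By part (1), $\nu$ is the only invariant probability measure on $\cK$, so Lemma \ref{goodlemma}(2) applies.

Let $(g,U),(g,\tilde U)\in\cK$. For a large constant $a$ independent of this pair, the front $\tilde U^a$ is captured by $U$ at time $0$, and it lies below $V$. The uniform form of Proposition \ref{converge} gives
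\[
|\tilde U(t,y)-U(t,y)|\le Ce^{\lambda y-\gamma_0t}\qquad(t\ge0).
\]
Apply this to the translates of the pair by $-s$ and let $s\to\infty$. We obtain $U=\tilde U$. Thus the compact set $\cK$, which projects onto $\Omega$, is the graph of a continuous map. This is the required version of $U_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(3)]
If $f$ is periodic, $\Omega$ is a single orbit. So $U_j$ is defined everywhere and is periodic in $t$. Its convergence to $W_j$ is uniform by Dini's theorem.

Now assume (H4). Take $g$ whose orbit is equidistributed for the law of $(g,W_j(0;g))$. By (H4), $W_j(t;g)-V(t;g)\to0$ for an almost periodic state $V$. Taking time averages gives $W_j=V$ a.e.

Next take a typical $g$, an $N$ for which $0$ is $N$-good, and a small $\eta\le\eta_1$. The solution $w$ of \eqref{ode} with $w(0)=V(0;g)-\eta$ dominates $u^g$. By \eqref{test}, its lower time average is at least $\EE U_j(0,y)$ for every $y$. Since $w<V$, its mean equals that of $V$. The state to which $w$ converges by (H4) is therefore $V$. Hence $V$ is uniformly attracting from below, and part (2) applies.
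\end{proof}

\section{Spreading Speeds and Proof of Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
The proof has four steps.

\textbf{Step 1.} \emph{Definition of $\Omega_0$.}

With $c'=0$, let $N_j(g)$ be the least $N$ such that $0$ is $N$-good for $U_j(\cdot,\cdot;g)$. If $U_j$ is almost periodic, use instead the constant from Lemma \ref{goodlemma}(2). The map
\[
\Gamma(g)=\Big(g,\ \big(U_j(\cdot,\cdot;g),\,W_j(0;g),\,1/N_j(g)\big)_j\Big)
\]
takes values in a compact metrizable space. Let $\Omega_0$ consist of those $g$ for which:
\begin{itemize}
\item[(a)] the measures $T^{-1}\int_0^T\delta_{\Gamma(g\cdot s)}\,ds$ converge weakly to the law of $\Gamma$;
\item[(b)] for each $j$ and each rational $c'\in[0,c_j)$, the lower density of the $N$-good times of $U_j$ tends to $1$ as $N\to\infty$.
\end{itemize}
By Birkhoff's theorem and Lemma \ref{goodlemma}(1), $\PP(\Omega_0)=1$. If all $U_j$ are almost periodic, then $\Gamma$ is continuous. In that case unique ergodicity and Lemma \ref{goodlemma}(2) give $\Omega_0=\Omega$. Note that $\Omega_0$ does not depend on initial data, and that (a) implies $H_j(t)/t\to c_j$.

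\textbf{Step 2.} \emph{Existence of the speed, and (1).}

Fix $g\in\Omega_0$ and a solution of $(P_g)$. We may assume $h(t)\to\infty$. By Lemma \ref{reflect}, $(u(t,x+h_0),h(t)-h_0)$ is a front for $t\ge1$. We apply Section 4 to this front.

Put $v(t,y)=u(t,\max\{h(t)-y,0\})$ for $t\ge1$, and $v(t,\cdot)=v(1,\cdot)$ for $t<1$. The translates $v^s=v(\cdot+s,\cdot)$ are precompact for locally uniform convergence. All limit points of $(g\cdot s,v^s)$ as $s\to\infty$ lie in $\cE$.

Let $\pi$ be a weak limit, along some $T_n\to\infty$, of
\[
\frac1{T_n}\int_0^{T_n}\delta_{(\Gamma(g\cdot s),\,v^s)}\,ds .
\]
Its first marginal is the law of $\Gamma$, and its $(g,v)$ marginal is an invariant measure on $\cE$. By ergodic decomposition and the classification of wave measures in Section 5, $\pi$-almost surely either $v=0$ or $v=U_i$ for some $i$. Write $p_i=\pi(v=U_i)$. Since $h'(s)=\mu v^s_y(0,0)$, the uniform $C^2$ estimates give
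\begin{equation}\label{average}
h(T_n)/T_n\to\sum_ip_ic_i .
\end{equation}

Suppose $p_i>0$. Choose $N$, and then $y$, so that the open set
\[
\{1/N_i>1/(N+1),\quad v(0,y)>W_i(0)-\eta_1\}
\]
has positive $\pi$-measure, where $\eta_1$ corresponds to $N$. This set is visited at arbitrarily large times. Since $h\to\infty$, \eqref{capture} holds at one of them. Therefore
\begin{equation}\label{lower}
p_i>0\quad\Longrightarrow\quad\inf(h-H_i)>-\infty\quad\text{and}\quad\liminf_{t\to\infty}h(t)/t\ge c_i .
\end{equation}

If all $p_i$ vanish for all limits $\pi$, then \eqref{average} gives $h(t)/t\to0$. Otherwise let $j$ be the least index for which $p_j>0$ for some limit. For every limit $\pi$, \eqref{average} and \eqref{lower} give
\[
c_j\le\sum_{i\ge j}p_ic_i.
\]
The speeds are strictly decreasing, so $p_j=1$ for every $\pi$. Hence $h(t)/t\to c_j$. The function $\sup_ye^{-y}|v(0,y)-U_j(0,y)|$ is continuous and vanishes almost surely for every $\pi$, so its time average tends to zero. This proves (1).

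\textbf{Step 3.} \emph{Proof of (2).}

If \eqref{exp} holds, take $c'<c_j$ so close to $c_j$ that $h(t)-c't\le\gamma_0t/2$ for large $t$. Then $u(t,c't)\le W_j(t)+Ce^{-\gamma_0t/2}$, which gives \eqref{plateau}.

Conversely, assume \eqref{plateau}. By Lemma \ref{reflect} we may increase $c'$ to a positive rational number below $c_j$. With this $c'$ and $Z=W_j+\epsilon_*$, the front satisfies \eqref{ceiling} for large $s$.

By (b), choose $N$ so that the $N$-good times have lower density greater than $2/3$. By (a), choose $y$ so that $U_j(s,y)>W_j(s)-\eta_1/2$ on a set of lower density greater than $2/3$. By (1), $|v(s,y)-U_j(s,y)|<\eta_1/2$ on a set of density one. These three sets meet at arbitrarily large times. Since $h(s)-c's\to\infty$, the front is captured.

Proposition \ref{converge} now gives the bounds for $h-H_j-a$ and $\Delta_j$. The range $h-h_0\le y\le h$ contributes only $O(e^{-h(t)})$ to $\Delta_j$. Interpolation with the $C^2$ bounds gives $|h'-H_j'|\le C\Delta_j^{1/2}$. So \eqref{exp} holds after $\gamma_0$ is decreased.

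\textbf{Step 4.} \emph{Proof of (3) and (4).}

Suppose $u-V\to0$ locally uniformly and $W_i\le V$ a.e. By (a), for a suitable $N$ there are arbitrarily large $N$-good times, with $c'=0$, at which $W_i(s)<V(s)+\eta_1/2$. So the front is captured by $U_i$, and $c\ge c_i$.

On the other hand, Lemma \ref{reflect} shows that all limit profiles in Step 2 lie below $V$. If $c=c_j$, this gives $W_j\le V$ a.e. This proves (3). Assertion (4) follows from Lemma \ref{positive}.
\end{proof}

We record a consequence. Suppose $U_j$ is almost periodic, $c=c_j$, and $\limsup(\max_xu-W_j)\le0$. Then \eqref{exp} holds. For fixed $Y$ and large $t$, Lemma \ref{reflect} gives
\[
U_j(t,Y)-o(1)\le u(t,x)\le W_j(t)+o(1)\qquad(0\le x\le h(t)-Y).
\]
Since $U_j(t,Y)\to W_j(t)$ uniformly as $Y\to\infty$, we obtain
\begin{equation}\label{uniform}
\max_{0\le x\le h(t)}|u(t,x)-U_j(t,h(t)-x)|\to0 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
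Condition (H4) holds, so all semi-waves are almost periodic and $\Omega_0=\Omega$. Every level equals $V$, so there is at most one semi-wave. Lemma \ref{positive} provides a solution with positive speed, so by Theorem \ref{thm2}(1) there is exactly one.

If $h(t)\to\infty$, the speed is $c_1$ by Theorem \ref{thm2}(4). Comparison with \eqref{ode} gives $\limsup(\max_xu-V)\le0$. Hence \eqref{exp} and \eqref{uniform} hold.
\end{proof}

\section{Spreading without a Speed and Proof of Theorem \ref{thm3}}

We start from an autonomous equation with a slow and a fast semi-wave, and add smaller and smaller periodic pulses of mortality. Each new pulse slows a given solution for a very long time, after which the solution recovers.

\begin{proof}[Proof of Theorem \ref{thm3}]
\textbf{Step 1.} \emph{The autonomous equation and the initial datum.}

Choose a smooth $f_b$ with $f_b(0)=0$, $f_b<0$ on $(0,2)$, $\int_0^{10}f_b>0$, and
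\[
f_b(u)=(u-2)(10-u)\qquad\text{for }u\ge1 .
\]
Pick $m_0\in(2,10)$ with $\int_0^{m_0}f_b>0$. The even solution of $\varphi''+f_b(\varphi)=0$ with $\varphi(0)=m_0$ decreases to zero at some $h_0>0$. We take $u_0=\varphi$ on $[0,h_0]$, and set $\varphi=0$ outside $[-h_0,h_0]$.

For the nonlinearity $f_b$, $\varphi$ is a stationary lower solution, and the strong maximum principle gives $u(1,\cdot)>\varphi$ on $[0,h_0]$. So $u(1,|x|)\ge\varphi(x-c_b)$ for some $c_b>0$. Iteration gives $h(n)\ge nc_b$. Put $c^\sharp=c_b/2$.

Choose a smooth $f_0\ge f_b$ on $[0,\infty)$, equal to $f_b$ on $[1,\infty)$, with $f_0(0)=0<f_0'(0)$, positive on $(0,\frac14)$ and negative on $(\frac14,2)$. Lemma \ref{positive} and Theorem \ref{thm2}, applied to data below $\frac14$, give a time independent semi-wave $q$ with level $\frac14$. Let $c_*$ be its speed. Multiplying $q''-c_*q'+f_0(q)=0$ by $q'$ and integrating gives
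\[
c_*=\mu q'(0)\le\mu\Big(2\int_0^{1/4}f_0\Big)^{1/2}.
\]
We take $f_0$ so small on $(0,\frac14)$ that $c_*<c^\sharp$.

Fix a smooth $0\le\chi\le1$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. For $\alpha(t)\ge0$ set
\[
f^\alpha(t,u)=f_0(u)-\alpha(t)\chi(u).
\]
For every smooth periodic $\alpha\ge0$, $q$ is a semi-wave for $f^\alpha$. By Theorem \ref{thm1}, it is the only one with level $\frac14$.

\textbf{Step 2.} \emph{Periodic coefficients.}

Let $\alpha\ge0$ be smooth with period $T\in\mathbb N$, and let $P$ be the period map of $w'=f^\alpha(t,w)$. Call $(\alpha,T)$ \emph{admissible} if $P(m_0)>m_0$ and the solution with datum $\varphi$ has speed greater than $c^\sharp$. By Step 1, $(0,1)$ is admissible. A sufficient condition for admissibility is
\begin{equation}\label{recover}
u(T,x)>m_0\qquad\text{for }0\le x\le c^\sharp T+h_0 .
\end{equation}
Indeed, $P(m_0)\ge u(T,0)$. Also $u(T,|x|)\ge\varphi(x-\xi)$ for some $\xi>c^\sharp T$, and this inequality can be iterated.

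Let $(\alpha,T)$ be admissible. Since $P(2)\le2$ and $P(10)\le10$, there are periodic solutions $V^\pm$ with
\[
2\le V^-(0)<m_0<V^+(0).
\]
A positive periodic solution other than $\frac14$ lies above $\frac14$. At its minimum $f_0\ge0$, so it is at least $2$. Two such solutions $w_1<w_2$ satisfy
\[
(\ln(w_2-w_1))'=12-w_1-w_2,
\]
so their means add up to $12$. Hence $\frac14,V^-,V^+$ are the only positive periodic solutions, and every solution above $V^-$ converges to $V^+$.

The function $f^\alpha_u(t,V^-)=12-2V^-$ has positive mean. By Lemma \ref{lyap}, $V^-$ is not the level of a semi-wave. So there are exactly two semi-waves: $q$, and one with level $V^+$ and speed $c(\alpha)>c^\sharp$.

Consider a solution of the free boundary problem whose coefficient equals $\alpha$ for $t\ge t_1$. By Theorem \ref{thm2}, its speed is either $c(\alpha)$, in which case we call it \emph{fast}, or at most $c_*$. We have two facts.
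\begin{itemize}
\item[(i)] If $u(nT,\cdot)>m_0$ on $[0,h_0]$ for some $nT\ge t_1$, then $u$ is fast, by comparison.
\item[(ii)] If $u$ is fast, then $u-V^+\to0$ uniformly on $[0,c^\sharp t+h_0]$. This follows from comparison with the ordinary differential equation and \eqref{uniform}.
\end{itemize}
By (i), (ii) and continuous dependence, being fast is preserved under small changes of the coefficient on $[0,t_1]$.

Fix a nonzero smooth $\beta\ge0$ supported in $(0,1)$. Call $(\alpha,T)$ \emph{$\epsilon$-fragile at} $\tau\in\mathbb N$ if the solution of
\[
w'=f^{\alpha+\epsilon\beta(\cdot-\tau)}(t,w),\qquad w(\tau)=V^+(\tau),
\]
satisfies $w(\tau+1)<V^-(\tau+1)$. This property is unchanged when a multiple of $T$ is added to $\tau$. The pair $(\alpha_0,T_0)=(0,1)$ is $\epsilon_0$-fragile at $\tau_0=1$ for a large $\epsilon_0$.

\textbf{Step 3.} \emph{The induction.}

Suppose $(\alpha_n,T_n)$ is admissible and $\epsilon_n$-fragile at $\tau_n$, with periodic solutions $V_n^\pm$. Replace $\epsilon_n$ by a variable amplitude $s$. The value $w(\tau_n+1)$ is continuous and nonincreasing in $s$, and strictly decreasing while it is at least $2$. So it equals $V_n^-(\tau_n+1)$ for exactly one $s^*\in(0,\epsilon_n)$. Set
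\[
\epsilon_{n+1}=\min\{\epsilon_n/2,s^*\},\qquad s_0=s^*-\epsilon_{n+1}/2 .
\]
For $\tau\in\tau_n+T_n\mathbb N$, let $(u_s,h_s)$ be the solution with datum $\varphi$ and coefficient $\alpha_n+s\beta(\cdot-\tau)$.

By (ii), $u_s(\tau,\cdot)\to V_n^+(\tau_n)$ locally uniformly as $\tau\to\infty$. By parabolic estimates and uniqueness of bounded solutions, $u_{s_0}(\tau+\cdot,\cdot)$ then converges locally uniformly to the spatially constant solution with pulse amplitude $s_0$. That solution lies above $V_n^-$ after the pulse, so it converges to $V_n^+$ and exceeds $m_0$ at a later multiple of $T_n$. By (i), $u_{s_0}$ is fast for large $\tau$. Fix such a $\tau\ge T_n$.

Since $m_0<V_n^+(0)$, comparison gives $u_{s^*}\le V_n^-$ for $t\ge\tau+1$. So $u_{s^*}$ is not fast. As being fast is an open condition, there is a least $s_1\in(s_0,s^*]$ for which $u_{s_1}$ is not fast. Its speed is at most $c_*$. We can therefore choose $t_n>\tau+1$, and then $s\in(s_0,s_1)$ close to $s_1$, such that
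\begin{equation}\label{slow}
h_s(t_n)<(c_*+2^{-n})t_n .
\end{equation}
The solution $u_s$ is fast. By (ii), it satisfies \eqref{recover} at some multiple $T_{n+1}>t_n$ of $T_n$. Define
\[
\alpha_{n+1}(t)=\alpha_n(t)+s\sum_{i\in\mathbb Z}\beta(t-\tau-iT_{n+1}),\qquad\tau_{n+1}=\tau .
\]
The solution with this coefficient and datum $\varphi$ equals $u_s$ on $[0,T_{n+1}]$. So $(\alpha_{n+1},T_{n+1})$ is admissible. Also $\alpha_{n+1}=\alpha_n$ on $[0,T_n]$.

It remains to check fragility. Since $\alpha_{n+1}\ge\alpha_n$, the functions $V_{n+1}^\pm\ge2$ are periodic subsolutions of the previous equation. The previous period map strictly decreases every point of $[2,\infty)$ outside $[V_n^-(0),V_n^+(0)]$. Therefore
\[
V_n^-\le V_{n+1}^-<V_{n+1}^+\le V_n^+ .
\]
An additional pulse of amplitude $\epsilon_{n+1}$ at $\tau$ gives total amplitude $s+\epsilon_{n+1}>s^*$. It takes $V_{n+1}^+$ below $V_n^-$, hence below $V_{n+1}^-$. So the new pair is $\epsilon_{n+1}$-fragile at $\tau_{n+1}$.

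\textbf{Step 4.} \emph{The limit.}

For every $k$,
\[
\|\alpha_{n+1}-\alpha_n\|_{C^k}\le2^{-n}\epsilon_0\|\beta\|_{C^k}.
\]
Thus $\alpha=\lim\alpha_n$ is smooth, and it is almost periodic together with all its derivatives. The function $f=f^\alpha$ satisfies (H1)--(H3). Since $\alpha=\alpha_n$ on $[0,T_n]$, \eqref{recover} and \eqref{slow} show that the solution with datum $\varphi$ satisfies
\[
\liminf_{t\to\infty}\frac{h(t)}t\le c_*<c^\sharp\le\limsup_{t\to\infty}\frac{h(t)}t .
\]
The two positivity assertions follow from Lemma \ref{positive}.
\end{proof}

\section{Remarks}

First, consider the problem with two free boundaries $h^-(t)<h^+(t)$ and initial range $[-h_0,h_0]$. Reflection, as in \cite{DuLou}, shows that $u$ is monotone on each side of $[-h_0,h_0]$ and that $|h^++h^-|\le2h_0$. The proofs of Theorem \ref{thm2}(1) and (2), with $c'>0$ in \eqref{plateau}, therefore apply to each boundary. Both boundaries select the same semi-wave.

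Second, the proofs of Theorem \ref{thm1}(1) and of the almost everywhere form of Theorem \ref{thm2}(1) and (2) use only the compactness of $\Omega$ and the ergodicity of $\PP$. They apply to nonlinearities that are stationary and ergodic in time, provided that the bounds and moduli of continuity in (H1), and condition (H2), hold uniformly. One then considers only measures on $\cE$ that project onto $\PP$.

Finally, two questions are not settled here. When \eqref{plateau} fails, exponential convergence is impossible and we prove only convergence in time average; we do not decide whether $h-H_j$ is then bounded above. Also, without (H3), we do not characterize the initial data that have positive speed.

\begin{thebibliography}{99}

\bibitem{Chen} X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, {\it Adv. Differential Equations} {\bf 2} (1997), 125--160.

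\bibitem{DDL} W. Ding, Y. Du and X. Liang, Spreading in space-time periodic media governed by a monostable equation with free boundaries, Part 2: Spreading speed, arXiv:1611.01908.

\bibitem{DiMa} W. Ding and H. Matano, Dynamics of time-periodic reaction-diffusion equations with front-like initial data on $\mathbb R$, arXiv:1909.12480.

\bibitem{DGP} Y. Du, Z. Guo and R. Peng, A diffusive logistic model with a free boundary in time-periodic environment, {\it J. Funct. Anal.} {\bf 265} (2013), 2089--2142.

\bibitem{DuLi} Y. Du and Z. Lin, Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary, {\it SIAM J. Math. Anal.} {\bf 42} (2010), 377--405.

\bibitem{DuLou} Y. Du and B. Lou, Spreading and vanishing in nonlinear diffusion problems with free boundaries, {\it J. Eur. Math. Soc.} {\bf 17} (2015), 2673--2724.

\bibitem{DuMa} Y. Du and Z. Ma, Semi-wave and sharp estimates of propagation for monostable free boundary problems in time-periodic environment, arXiv:2606.15657.

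\bibitem{DMW} Y. Du, Z. Ma and Z.-C. Wang, Precise propagation profile for some monostable free boundary problems in time-periodic media, arXiv:2602.05328.

\bibitem{DMZ} Y. Du, H. Matsuzawa and M. Zhou, Sharp estimate of the spreading speed determined by nonlinear free boundary problems, {\it SIAM J. Math. Anal.} {\bf 46} (2014), 375--396.

\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, {\it Arch. Ration. Mech. Anal.} {\bf 65} (1977), 335--361.

\bibitem{KMY} Y. Kaneko, H. Matsuzawa and Y. Yamada, Asymptotic profiles of solutions and propagating terrace for a free boundary problem of nonlinear diffusion equation with positive bistable nonlinearity, {\it SIAM J. Math. Anal.} {\bf 52} (2020), 65--103.

\bibitem{LLS} F. Li, X. Liang and W. Shen, Diffusive KPP equations with free boundaries in time almost periodic environments: II. Spreading speeds and semi-wave solutions, {\it J. Differential Equations} {\bf 261} (2016), 2403--2445; arXiv:1507.01886.

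\bibitem{Liang} X. Liang, Semi-wave solutions of KPP-Fisher equations with free boundaries in spatially almost periodic media, arXiv:1612.06501.

\bibitem{LiZh} X. Liang and T. Zhou, Transition semi-wave solutions of reaction diffusion equations with free boundaries, arXiv:1809.08551.

\bibitem{Mil} V. M. Millionshchikov, Proof of the existence of irregular systems of linear differential equations with almost periodic coefficients, {\it Differ. Uravn.} {\bf 4} (1968), 391--396.

\bibitem{Sat} D. H. Sattinger, On the stability of waves of nonlinear parabolic systems, {\it Adv. Math.} {\bf 22} (1976), 312--355.

\bibitem{Shen} W. Shen, Traveling waves in diffusive random media, {\it J. Dynam. Differential Equations} {\bf 16} (2004), 1011--1060.

\bibitem{SS} R. Sturman and J. Stark, Semi-uniform ergodic theorems and applications to forced systems, {\it Nonlinearity} {\bf 13} (2000), 113--143.

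\end{thebibliography}
\end{document}
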